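\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\rk}{\mathrm{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\title{Right angled cocompact lattices in simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a non-compact simple Lie group with finite centre contains a right angled cocompact lattice if and only if its real rank is at least $2$. Outside type $\mathrm A$ and two real forms of $\mathrm E_6$, we also determine which cocompact lattices are virtually right angled.
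\end{abstract}
\maketitle

\section{Introduction}

A group is \emph{right angled} if it is generated by a finite list $\gamma_1,\dots,\gamma_m$ of elements of infinite order such that $\gamma_i$ commutes with $\gamma_{i+1}$ for $1\le i<m$. Gaboriau \cite{Gab} showed that these groups have fixed price $1$. In \cite{AGN} Ab\'ert, Gelander and Nikolov proved that, in a right angled lattice of a higher rank simple Lie group, the rank gradient and the growth of torsion in first homology vanish along every sequence of subgroups whose finite indices tend to infinity. Most non-uniform higher rank lattices are right angled, but cocompact examples are harder to find because they have no unipotent elements. The first ones were constructed in \cite{AGN}, and its authors ask which simple Lie groups admit right angled cocompact lattices \cite[Section 1.2]{AGN}. We answer this question.

\begin{theorem}\label{Main}
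Suppose that $H$ is a connected non-compact simple Lie group with finite centre. Then $H$ contains a right angled cocompact lattice if and only if the real rank of $H$ is at least $2$.
\end{theorem}

The examples in \cite[Theorems 5 and 6]{AGN} lie in $\SL_n(\R)$ with $n\ge3$ and in $\SO(n,2)$ with $n\ge7$, and it is remarked there that the method extends to $\SO(p,q)$ when $q\ge2$ and $p$ is not too small. We know of no other cocompact examples in the literature. More recently Fr\k{a}czyk, Mellick and Wilkens \cite{FMW} have proved fixed price $1$ for all higher rank lattices. Their argument is probabilistic and does not produce commuting generators.

For most $H$ much more than Theorem~\ref{Main} is true. By Margulis' arithmeticity theorem, a higher rank lattice comes from an absolutely almost simple group $G$ over a number field $k$, and the \emph{type} of $H$ means the Dynkin type of $G$. When $H$ is locally isomorphic to $\SO(6,2)$, the type is $\mathrm D_4$ and one of the three end nodes of the diagram corresponds to the representation $\R^{6,2}$. We call the lattice \emph{twisted} if this node is moved by $\Gal(\bar k/k)$.

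\begin{theorem}\label{Class}
Suppose that $H$ is a connected simple Lie group with finite centre and real rank at least $2$. Assume that $H$ is not of type $\mathrm A$ and is not locally isomorphic to $\mathrm E_{6(-14)}$ or $\mathrm E_{6(-26)}$. Then a cocompact lattice in $H$ is virtually right angled unless $H$ is locally isomorphic to $\SO(6,2)$ and the lattice is twisted. Twisted cocompact lattices exist, and none of them is virtually right angled.
\end{theorem}

The exception is not caused by a shortage of commuting elements, since some twisted lattices contain a direct product of two surface groups (Remark~\ref{surface}). In type $\mathrm A_{p-1}$, with $p$ prime, we also obtain a complete answer (Proposition~\ref{prime}). We do not classify the virtually right angled lattices in the remaining groups of type $\mathrm A$, or in the two excluded forms of $\mathrm E_6$. Theorem~\ref{Main} does apply to all of these groups.

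One consequence is that $\log|H_1(\Gamma_n,\mathbb Z)|/|\Gamma:\Gamma_n|\to0$ whenever $\Gamma$ is one of the virtually right angled lattices found here and $(\Gamma_n)$ is a sequence of finite index subgroups with $|\Gamma:\Gamma_n|\to\infty$. This follows by applying \cite[Theorem 4]{AGN} to a right angled subgroup $\Lambda$ of finite index, because $|H_1(\Gamma_n,\mathbb Z)|\le|\Gamma:\Lambda|\,|H_1(\Gamma_n\cap\Lambda,\mathbb Z)|$.

Our proofs concern the commuting graph on the elements of infinite order of a lattice. The lattice is virtually right angled precisely when some component of this graph is invariant under a subgroup of finite index. To find such a component we connect a conjugation-invariant family of special elements. This device, and the study of the stabilizer of a component, are used for finite groups by Morgan and Parker \cite[Lemmas 3.2 and 4.2]{MP}. As in \cite{AGN}, our special elements are non-regular and semisimple. We obtain them from the Tits building of $G$ over a quadratic extension $L$ of $k$. Each parabolic $L$-subgroup meets its Galois conjugate in a Levi subgroup defined over $k$. For a suitable $L$, the centre of this Levi subgroup contains elements of the lattice of infinite order, and paths in the building become paths in the commuting graph. Intersecting a parabolic subgroup with its conjugate is a classical technique (see Weisfeiler \cite{Weis}), and the rational Tits building has been used to study homology growth of non-uniform lattices in \cite{ABFG}.

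Section~\ref{prelim} contains the facts about algebraic groups that we need, and Section~\ref{graph} introduces the commuting graph. In Section~\ref{quad} we prove the criterion involving $L$, and in Section~\ref{Borel} we apply it to the lattices constructed by Borel. Section~\ref{typeD} treats type $\mathrm D$ and Section~\ref{others} the other types. The final section assembles the two theorems.

Our notation for algebraic groups follows \cite{PR}, and the nodes $\alpha_1,\alpha_2,\dots$ of a Dynkin diagram are numbered as in Bourbaki. We regard $\mathrm D_3$ as $\mathrm A_3$. A place $v$ of $k$ \emph{splits} in a quadratic extension $L$ if $L$ embeds in $k_v$ over $k$. In particular, a complex place always splits.

\section{Preliminaries}\label{prelim}

We shall mostly work in the following situation.

\begin{hyp}\label{hyp}
The group $G$ is simply connected, absolutely almost simple and anisotropic over a number field $k$, and $v$ is an archimedean place of $k$ with $\rk_{k_v}G\ge2$. For every other archimedean place $w$, the group $G(k_w)$ is compact. We put $\Gamma=G(\mathcal O_k)$, for some embedding of $G$ in a general linear group over $k$.
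\end{hyp}

Under this hypothesis $G(k_v)$ is a connected simple Lie group with finite centre, $\Gamma$ is a cocompact lattice in it, and $G(k)$ has no non-trivial unipotent elements. Conversely, we have the first part of the next result.

\begin{theorem}[Margulis]\label{Margulis}
Suppose that $H$ is a connected simple Lie group with finite centre and real rank at least $2$, and that $\Lambda$ is a cocompact lattice in $H$.
\begin{enumerate}
\item There are $k$, $v$ and $G$ as in Hypothesis~\ref{hyp}, and an isomorphism between the adjoint groups of $H$ and $G(k_v)$, such that the images of $\Lambda$ and $\Gamma$ are commensurable.
\item Every infinite normal subgroup of $\Lambda$ has finite index.
\end{enumerate}
\end{theorem}

\begin{proof}
These are the arithmeticity theorem and the normal subgroup theorem. See \cite[Chapters IV and IX]{Mar} or \cite[Chapters 5 and 17]{Morris}.
\end{proof}

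\begin{lemma}\label{infinite}
Assume Hypothesis~\ref{hyp}. If $R$ is a connected reductive $k$-subgroup of $G$ and $R(k_v)$ is not compact, then $\Gamma\cap R(k)$ contains an element of infinite order.
\end{lemma}

\begin{proof}
The group $R$ is anisotropic, and is compact at the archimedean places other than $v$. So $\Gamma\cap R(k)$ is cocompact in $R(k_v)$ by the compactness criterion \cite[Section 4.5]{PR}, and hence is infinite. Finally, $\Gamma$ is virtually torsion-free.
\end{proof}

Let $I$ be a set of nodes of the Dynkin diagram of $G$ and let $F$ be an extension of $k$. We say that $I$ is \emph{distinguished over $F$} if it is a union of distinguished orbits in the Tits index of $G$ over $F$ \cite{Tits}. This means that $G$ has a parabolic $F$-subgroup whose Levi subgroups have the nodes outside $I$ as simple roots. The $F$-rank of $G$ is the number of distinguished orbits. We call $I$ \emph{stable} if it is invariant under $\Gal(\bar k/k)$. If $G$ is quasi-split over $F$, then every stable set is distinguished over $F$.

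\begin{theorem}[Harder]\label{Harder}
Suppose that $I$ is stable and $L$ is a finite extension of $k$. If $I$ is distinguished over every completion of $L$, then it is distinguished over $L$.
\end{theorem}

\begin{proof}
This is the Hasse principle for projective homogeneous varieties, applied to the variety of parabolic subgroups of the given type. See \cite{Harder} or \cite[Corollary 7.5]{Borovoi}.
\end{proof}

\begin{lemma}\label{local}
Suppose that $G$ is a simply connected, absolutely almost simple group over a finite extension $F$ of $\Q_p$.
\begin{enumerate}
\item If the centre of $G$ has exponent at most $2$, then $G$ is quasi-split over some quadratic extension of $F$.
\item If $G$ has type $\mathrm D_n$ with $n\ge5$, then $\{\alpha_1,\dots,\alpha_{n-2}\}$ is distinguished over every quadratic extension of $F$.
\item If $G$ has type $\mathrm E_6$, then $\{\alpha_2,\alpha_4\}$ is distinguished over $F$.
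\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $Z$ be the centre and $Z^*$ its character group. By Kneser's theorem \cite[Chapter 6]{PR}, $G$ is quasi-split over a finite extension $F'$ of $F$ if and only if its Tits class in $H^2(F,Z)$ restricts to zero in $H^2(F',Z)$. By local Tate duality, this restriction map is dual to the norm map $H^0(F',Z^*)\to H^0(F,Z^*)$. Since $|Z|\le4$, the Galois group acts on $Z^*$ through a subgroup of $\mathrm{Sym}(3)$. Hence the splitting field of $Z^*$ contains at most one quadratic extension of $F$. As $F$ has at least three, we may choose a quadratic extension $F'$ outside this splitting field. Then $H^0(F',Z^*)=H^0(F,Z^*)$ and the norm map is multiplication by $2$, which is zero.

In (ii), $G$ is the spin group of an algebra of degree $2n$ with orthogonal involution. This algebra has exponent at most $2$, so every quadratic extension of $F$ splits it. Over such an extension $G$ is the spin group of a quadratic form of dimension $2n$, and the Witt index of this form is at least $n-2$.

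Part (iii) can be read from \cite[Table II]{Tits}: either $G$ is quasi-split or it has index ${}^1\mathrm E_{6,2}^{16}$.
\end{proof}

\section{The commuting graph of a lattice}\label{graph}

For a group $\Lambda$, let $\Delta(\Lambda)$ be the graph whose vertices are the elements of infinite order, two of which are adjacent if they commute. The group $\Lambda$ acts on $\Delta(\Lambda)$ by conjugation. We call a connected component \emph{large} if its stabilizer has finite index in $\Lambda$. Note that every vertex lies in the stabilizer of its own component.

\begin{lemma}\label{commens}
Suppose that $\varphi\colon\Lambda_1\to\Lambda_2$ is a homomorphism with finite central kernel and image of finite index. Then $\Delta(\Lambda_1)$ has a large component if and only if $\Delta(\Lambda_2)$ does.
\end{lemma}

\begin{proof}
The map $\varphi$ sends each component into a component. Every vertex of $\Delta(\Lambda_2)$ has a positive power in the image of $\varphi$, so the induced map on components is onto.

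Let $e=|\ker\varphi|$. If $x,y$ are vertices of $\Delta(\Lambda_1)$ whose images commute, then $[x^e,y]=[x,y]^e=1$, and so $x$ and $y$ lie in one component. Given any path between the images of two vertices, we may replace its inner vertices by powers which lie in the image of $\varphi$, and then lift them. Hence the map on components is also injective. It is equivariant, so it matches large components with large components.
\end{proof}

\begin{lemma}\label{large}
Suppose that $\Lambda$ is a cocompact lattice in a connected simple Lie group with finite centre and real rank at least $2$. Then $\Lambda$ is virtually right angled if and only if $\Delta(\Lambda)$ has a large component.
\end{lemma}

\begin{proof}
Suppose that $\gamma_1,\dots,\gamma_m$ have infinite order, that consecutive ones commute, and that they generate a subgroup of finite index. They lie in a single component, and they stabilize it. So this component is large.

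Conversely, let $\Psi$ be a large component with stabilizer $\Sigma$. Then $\Sigma$ is a cocompact lattice and $N=\langle\Psi\rangle$ is an infinite normal subgroup of $\Sigma$. By Theorem~\ref{Margulis}(ii), $N$ has finite index. In particular $N$ is finitely generated, so it is generated by a finite subset of $\Psi$. Take a finite walk in $\Psi$ which visits every member of this subset. Its vertices, listed in order, show that $N$ is right angled.
\end{proof}

\begin{lemma}\label{rankone}
A cocompact lattice in a simple Lie group with finite centre and real rank $1$ is not right angled.
\end{lemma}

\begin{proof}
Such a lattice is a non-elementary hyperbolic group. An element of infinite order fixes exactly two points of the boundary, and commuting elements of infinite order fix the same two points. So every connected subset of the commuting graph generates an elementary subgroup.
\end{proof}

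\section{Parabolic subgroups over a quadratic extension}\label{quad}

Throughout this section we assume Hypothesis~\ref{hyp}. Let $L$ be a quadratic extension of $k$ and let $\sigma$ generate $\Gal(L/k)$. For a proper parabolic $L$-subgroup $P$ of $G$ we put
$$M_P=P\cap\sigma(P).$$
This subgroup is defined over $k$.

\begin{lemma}\label{Levi}
The group $M_P$ is a Levi subgroup of $P$. The largest $L$-split torus $S_P$ in its centre is non-trivial and is defined over $k$.
\end{lemma}

\begin{proof}
The intersection of two parabolic subgroups is connected and contains a maximal torus $T$ of $G$ \cite[Section 4]{BT}. Choose cocharacters $\lambda$ and $\mu$ of $T$ such that the roots of $P$ are those with $\langle\alpha,\lambda\rangle\ge0$ and the roots of $\sigma(P)$ are those with $\langle\alpha,\mu\rangle\ge0$. The roots of $M_P$ are those satisfying both inequalities.

The unipotent radical of $M_P$ is defined over $k$, and so it is trivial because $G(k)$ has no non-trivial unipotent elements. Thus $M_P$ is reductive and its set of roots is symmetric. It follows that $\langle\alpha,\lambda\rangle>0$ implies $\langle\alpha,\mu\rangle<0$, and that $\langle\alpha,\mu\rangle>0$ implies $\langle\alpha,\lambda\rangle<0$. Hence the roots of $M_P$ are exactly those with $\langle\alpha,\lambda\rangle=0$, and $M_P$ is a Levi subgroup of $P$.

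A Levi $L$-subgroup of a proper parabolic $L$-subgroup is the centralizer of a non-trivial $L$-split torus \cite[Th\'eor\`eme 4.15]{BT}. So $S_P\ne1$. Since the centre of $M_P$ is defined over $k$ and $L/k$ is Galois, $S_P$ is invariant under $\Gal(\bar k/k)$.
\end{proof}

The next result is the source of all but one family of our positive examples.

\begin{prop}\label{building}
Suppose that $v$ splits in $L$ and $\rk_LG\ge2$. Then $\Delta(\Gamma)$ has a $\Gamma$-invariant component.
\end{prop}

\begin{proof}
For a proper parabolic $L$-subgroup $P$, let $X_P$ be the set of elements of infinite order in $\Gamma\cap S_P(k)$. As $L$ embeds in $k_v$, the torus $S_P$ splits over $k_v$, and so $S_P(k_v)$ is not compact. By Lemma~\ref{infinite}, $X_P$ is non-empty. Its members commute with each other, so they lie in a single component $\Psi_P$.

Suppose that $P\le P'$ are proper parabolic $L$-subgroups. Then $S_P\le M_P\le M_{P'}$ and $S_{P'}$ is central in $M_{P'}$. Hence $X_P$ commutes elementwise with $X_{P'}$, and $\Psi_P=\Psi_{P'}$. Because $\rk_LG\ge2$, the Tits building of $G$ over $L$ is connected. That is, any two proper parabolic $L$-subgroups are joined by a sequence of such subgroups in which consecutive terms are comparable. Therefore $\Psi_P$ does not depend on $P$.

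Finally, conjugation by $\gamma\in\Gamma$ commutes with $\sigma$, since $\gamma\in G(k)$. So $\gamma X_P\gamma^{-1}=X_{\gamma P\gamma^{-1}}$, and $\gamma$ stabilizes $\Psi_P$.
\end{proof}

The existence of a suitable $L$ can be checked locally.

\begin{prop}\label{criterion}
Suppose that $I_1$ and $I_2$ are disjoint non-empty stable sets of nodes, and put $I=I_1\cup I_2$. Assume that
\begin{enumerate}
\item $I$ is distinguished over $k_v$; and
\item for each finite place $w$, the set $I$ is distinguished over some quadratic extension of $k_w$.
\end{enumerate}
Then $\Delta(\Gamma)$ has a $\Gamma$-invariant component.
\end{prop}

\begin{proof}
Let $B$ be a non-empty finite set of finite places outside which $G$ is quasi-split at all finite places \cite[Theorem 6.7]{PR}. By weak approximation there is $u\in k$ such that $k_w(\sqrt u)$ is an extension as in (ii) for each $w\in B$, such that $u$ is a square in $k_v$, and such that $u$ is negative at all real places other than $v$.

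Then $L=k(\sqrt u)$ is a quadratic extension in which $v$ splits, and every real place of $L$ lies over $v$. So $I$ is distinguished over every completion of $L$, and hence over $L$ by Theorem~\ref{Harder}. As $I$ contains at least two Galois orbits, $\rk_LG\ge2$. Now Proposition~\ref{building} applies.
\end{proof}

\section{Borel's lattices}\label{Borel}

We now show that Borel's construction of cocompact lattices \cite{Borel} can always be carried out so that Proposition~\ref{building} applies.

\begin{prop}\label{exist}
Suppose that $\mathfrak h$ is a simple real Lie algebra of real rank $r\ge2$. Then there are $k$, $v$ and $G$ as in Hypothesis~\ref{hyp} such that $G(k_v)$ has Lie algebra $\mathfrak h$ and $\Delta(\Gamma)$ has a $\Gamma$-invariant component.
\end{prop}

\begin{proof}
Assume first that $\mathfrak h$ is absolutely simple. By \cite[Section 3]{Borel}, there is a Cartan decomposition $\mathfrak h=\mathfrak k\oplus\mathfrak p$ and a $\Q$-form $\mathfrak h_\Q=\mathfrak k_\Q\oplus\mathfrak p_\Q$ compatible with it. The regular elements of $\mathfrak p$ form a dense open set, so we may choose one in $\mathfrak p_\Q$. Its centralizer in $\mathfrak p$ is a maximal abelian subspace of $\mathfrak p$, and has a basis $Y_1,\dots,Y_r$ contained in $\mathfrak p_\Q$.

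Each $\mathrm{ad}\,Y_i$ is represented by a rational matrix which is diagonalizable over $\R$. Its eigenvalues are therefore totally real algebraic numbers. Let $k\ne\Q$ be a totally real number field containing all of them, and indicate extension of scalars by a subscript. The joint eigenspaces of the $\mathrm{ad}\,Y_i$ grade $\mathfrak h_k$ by a free abelian group of rank at least $r$, generated by the degrees which occur. This grading defines a $k$-split torus of dimension at least $r$ in the automorphism group of $\mathfrak h_k$. So $\mathfrak h_k$ has $k$-rank at least $r$.

Fix a real place $v$ of $k$, and choose $u\in k$ which is positive at $v$ and negative at the other real places. Put $L=k(\sqrt u)$ and
$$\mathfrak g=\mathfrak k_k\oplus\sqrt u\,\mathfrak p_k\subseteq\mathfrak h_L.$$
Let $G$ be the simply connected $k$-group with Lie algebra $\mathfrak g$. At $v$ the completion of $\mathfrak g$ is $\mathfrak h$, and at each other place it is the compact Lie algebra $\mathfrak k\oplus i\mathfrak p$. Since $k\ne\Q$, there is such a place, and so $G$ is anisotropic. Thus Hypothesis~\ref{hyp} holds. Moreover $v$ splits in $L$ and $\mathfrak g_L=\mathfrak h_L$, so $\rk_LG\ge r$.

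Now assume that $\mathfrak h$ is a complex simple Lie algebra. Let $\mathfrak h_\Q$ be its split $\Q$-form, and let $\mathfrak k_\Q$ and $\mathfrak p_\Q$ be the eigenspaces of the Chevalley involution for $1$ and $-1$. Take $k=\Q(\sqrt[3]2)$, let $v$ be its complex place, put $u=-1$, and define $L$, $\mathfrak g$ and $G$ as before. Then $G$ is compact at the real place of $k$, the Lie algebra of $G(k_v)$ is $\mathfrak h$, and $G$ splits over $L$.

In both cases Proposition~\ref{building} gives the result.
\end{proof}

\section{Lattices of type $\mathrm D$}\label{typeD}

Here we assume Hypothesis~\ref{hyp}, with $G$ of type $\mathrm D_n$ and $n\ge4$. Then $G(k_v)$ is complex, or is locally isomorphic to $\SO^*(2n)$ or to $\SO(p,q)$ with $p\ge q\ge2$ and $p+q=2n$. Recall that $\SO^*(8)$ is locally isomorphic to $\SO(6,2)$.

\begin{lemma}\label{Dn}
If $n\ge5$, then $\Delta(\Gamma)$ has a $\Gamma$-invariant component.
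\end{lemma}

\begin{proof}
Each of $\alpha_1,\dots,\alpha_{n-2}$ is fixed by $\Gal(\bar k/k)$. By Lemma~\ref{local}(ii), we can apply Proposition~\ref{criterion} whenever two of these nodes are distinguished over $k_v$. In the complex case and for $\SO(p,q)$ we take $\alpha_1$ and $\alpha_2$. For $\SO^*(2n)$ with $n\ge6$ we take $\alpha_2$ and $\alpha_4$.

This leaves $\SO^*(10)$. Here the algebra with orthogonal involution which defines $G$ is not split, and so it has index $2$. Thus $G=\Spin(V,h)$, where $h$ is an anisotropic skew-hermitian form on a $5$-dimensional space $V$ over a quaternion division algebra which ramifies at $v$. For a $2$-dimensional subspace $W$ of $V$, let $G_W$ be the identity component of the subgroup acting trivially on $W^\perp$. Then $G_W(k_v)$ is locally isomorphic to $\SO^*(4)$, and so to $\SU(2)\times\SL_2(\R)$. By Lemma~\ref{infinite}, the set $X_W$ of elements of infinite order in $\Gamma\cap G_W(k)$ is non-empty.

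If $W$ and $W'$ are orthogonal, then the connected groups $G_W$ and $G_{W'}$ commute. Every $W$ is orthogonal to some $W'$, and so $X_W$ lies in a single component $\Psi_W$. If $W_1$ and $W_2$ span a subspace of dimension $3$, then both are orthogonal to the $2$-dimensional subspace $(W_1+W_2)^\perp$, and hence $\Psi_{W_1}=\Psi_{W_2}$. We can pass between any two $2$-dimensional subspaces by changing one basis vector at a time. Therefore $\Psi_W$ does not depend on $W$, and it is $\Gamma$-invariant.
\end{proof}

\begin{lemma}\label{D4}
If $n=4$ and $\Gamma$ is not twisted, then $\Delta(\Gamma)$ has a $\Gamma$-invariant component.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}(i), condition (ii) of Proposition~\ref{criterion} holds for every stable set. Put $I_1=\{\alpha_2\}$. If $G(k_v)$ is complex, or is locally isomorphic to $\SO(4,4)$ or $\SO(5,3)$, then $G$ is quasi-split over $k_v$ and we take $I_2=\{\alpha_1,\alpha_3,\alpha_4\}$.

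Otherwise $G(k_v)=\Spin(6,2)$. The nodes distinguished over $k_v$ are then $\alpha_2$ and the end node $\alpha_1$ which corresponds to $\R^{6,2}$. Since $\Gamma$ is not twisted, $I_2=\{\alpha_1\}$ is stable.
\end{proof}

For a twisted lattice, each component of the commuting graph determines a proper subspace of $\R^{6,2}$, as we now show.

\begin{prop}\label{twisted}
If $\Gamma$ is twisted, then $\Delta(\Gamma)$ has no large component.
\end{prop}

\begin{proof}
We have $k_v=\R$ and $G(k_v)=\Spin(V)$ with $V=\R^{6,2}$. Let $T$ be a maximal $\R$-torus of $G$ such that $T(\R)$ is not compact. Its weights on $V\otimes\C$ are distinct and have the form $\pm e_1,\dots,\pm e_4$, and its roots are the $\pm e_i\pm e_j$ with $i\ne j$.

Complex conjugation $\tau$ permutes the weights. The orbits of $\langle\tau,-1\rangle$ give an orthogonal decomposition of $V$ with three kinds of summand: a definite plane when $\tau e=-e$, a hyperbolic plane when $\tau e=e$, and a subspace of signature $(2,2)$ when $\tau e\ne\pm e$. Not all the summands are definite, because $T(\R)$ is not compact. Since $V$ has signature $(6,2)$, we may label the weights so that $\tau e_3=-e_3$, $\tau e_4=-e_4$ and either
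\begin{itemize}
\item[(a)] $\tau e_1=e_1$ and $\tau e_2=e_2$; or
\item[(b)] $\tau e_1=e_2$.
\end{itemize}
Let $U(T)$ be the $4$-dimensional subspace of $V$ belonging to the weights $\pm e_1,\pm e_2$. It is the sum of the indefinite summands, and $U(T)^\perp$ is positive definite.

Let $\gamma\in\Gamma$ have infinite order. As $G$ is anisotropic, $\gamma$ is semisimple. So the identity component $S=S_\gamma$ of the Zariski closure of $\langle\gamma\rangle$ is a $k$-torus. The group $S(\R)$ contains an infinite discrete subgroup and so is not compact. Choose a maximal $\R$-torus $T$ containing $S$.

\medskip
\noindent\textbf{Claim 1.} \emph{No root $\pm e_i\pm e_j$ with $i\le2<j$ is trivial on $S$.}
\medskip

Suppose otherwise. After relabelling, we may assume that one of $e_1\pm e_3$ is trivial on $S$. Let $\lambda$ be a non-trivial cocharacter of $S$ defined over $\R$. Since $\tau$ fixes $\lambda$, we have $\langle e_3,\lambda\rangle=\langle e_4,\lambda\rangle=0$. Hence $\langle e_1,\lambda\rangle=0$, and consequently $\langle e_2,\lambda\rangle\ne0$. This rules out (b). In case (a), $\tau$ interchanges $e_1+e_3$ and $e_1-e_3$, so both are trivial on $S$. As $S$ is connected, $e_1$ is trivial on $S$.

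Thus $S$ has a non-zero fixed vector in $V\otimes\C$. On the other hand, the weights $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ of the two half-spin representations take the non-zero values $\pm\frac12\langle e_2,\lambda\rangle$ on $\lambda$. So $V\otimes\C$ is the only one of the three $8$-dimensional irreducible representations in which $S$ has a non-zero fixed vector. The group $\Gal(\bar k/k)$ permutes these three representations as it permutes the end nodes, and it preserves the dimensions of the fixed spaces of the $k$-torus $S$. It therefore fixes the node corresponding to $V$. This is impossible because $\Gamma$ is twisted.\hfill$\blacksquare$

\medskip
\noindent\textbf{Claim 2.} \emph{The subspace $U(T)$ does not depend on the choice of $T$ containing $S$.}
\medskip

The centralizer $C_G(S)$ is generated by $T$ and the root subgroups of the roots which are trivial on $S$. By Claim 1 these roots are among $\pm e_1\pm e_2$ and $\pm e_3\pm e_4$. So $C_G(S)$ preserves $U(T)$ and $U(T)^\perp$. Any other maximal $\R$-torus $T'$ containing $S$ lies in $C_G(S)$. It therefore acts on the definite space $U(T)^\perp$, and its four weights there satisfy $\tau e=-e$. Hence $U(T')^\perp=U(T)^\perp$.\hfill$\blacksquare$

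\medskip

We may now write $U(\gamma)=U(T)$. For $g\in\Gamma$ we have $U(g\gamma g^{-1})=gU(\gamma)$. If two vertices $\gamma$ and $\delta$ of $\Delta(\Gamma)$ commute, then $S_\gamma S_\delta$ is a torus and lies in a maximal $\R$-torus, so $U(\gamma)=U(\delta)$. Thus $U(\gamma)$ is constant on each component, and the stabilizer of a component preserves a $4$-dimensional subspace of $V$. By the Borel density theorem, every subgroup of finite index in $\Gamma$ is irreducible on $V$. So no component is large.
\end{proof}

\begin{lemma}\label{example}
Twisted cocompact lattices exist.
\end{lemma}

\begin{proof}
Let $k$ be a real quadratic field with real places $v$ and $w$, and let $Q$ be a quaternion algebra over $k$ which ramifies at $v$ and splits at $w$. In $Q\otimes k_w\cong\mathrm M_2(\R)$ the pure quaternions of positive reduced norm form two open cones. Under Morita equivalence, the rank one skew-hermitian forms $\langle q\rangle$ with $q$ in one of these cones correspond to positive definite binary quadratic forms.

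Choose pure quaternions $q,q'\in Q$ in this cone such that $\Nrd(q)\Nrd(q')$ is not a square in $k$. This is possible by weak approximation at $w$ and at a finite place where $Q$ splits. Let $h=\langle q,q,q,q'\rangle$ and $G=\Spin(h)$. Then $G(k_w)$ is compact and $G(k_v)$ is locally isomorphic to $\SO^*(8)$, so Hypothesis~\ref{hyp} holds.

The discriminant of $h$ is not a square, so $\Gal(\bar k/k)$ interchanges the two half-spin nodes of $h$. At $v$ the natural representation of $h$ is quaternionic. Hence the real representation $\R^{6,2}$ corresponds to one of these half-spin nodes, and $\Gamma$ is twisted.
\end{proof}

\begin{remark}\label{surface}
In this example, write the underlying space as an orthogonal sum of two $2$-dimensional subspaces $W$ and $W'$, and define $G_W$ and $G_{W'}$ as in Lemma~\ref{Dn}. These groups commute and have finite intersection, and each meets $\Gamma$ in a cocompact lattice of a group locally isomorphic to $\SU(2)\times\SL_2(\R)$. So $\Gamma$ contains a direct product of two surface groups of genus at least $2$.
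\end{remark}

\section{Lattices of the other types}\label{others}

We continue to assume Hypothesis~\ref{hyp}.

\begin{lemma}\label{rest}
Suppose that $G$ has type $\mathrm B_n$, $\mathrm C_n$, $\mathrm E_7$, $\mathrm E_8$, $\mathrm F_4$ or $\mathrm G_2$, or that $G$ has type $\mathrm E_6$ and is quasi-split over $k_v$. Then $\Delta(\Gamma)$ has a $\Gamma$-invariant component.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{criterion}. In the first six cases every node is fixed by $\Gal(\bar k/k)$ and the centre of $G$ has order at most $2$. As $\rk_{k_v}G\ge2$, there are two nodes distinguished over $k_v$, and we take these for $I_1$ and $I_2$. Condition (ii) holds by Lemma~\ref{local}(i). In type $\mathrm E_6$ we take $I_1=\{\alpha_2\}$ and $I_2=\{\alpha_4\}$, and use Lemma~\ref{local}(iii).
\end{proof}

If $G$ has type $\mathrm A_{n-1}$, then $G=\SL_1(A)$ or $G=\SU(A,\iota)$. Here $A$ is a central simple algebra of degree $n$ over a field $K$, which is $k$ in the first case and a quadratic extension of $k$ in the second, and $\iota$ is a unitary involution.

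\begin{prop}\label{prime}
Suppose that $G$ has type $\mathrm A_{p-1}$ with $p$ an odd prime. Then $\Gamma$ is virtually right angled if and only if $A$ is not a division algebra.
\end{prop}

\begin{proof}
Suppose that $A$ is a division algebra. The elements of $G(k)$ which lie in $K$ have order dividing $p$. So an element of $\Gamma$ of infinite order generates a maximal subfield of $A$, and this subfield is its centralizer. Each component of $\Delta(\Gamma)$ therefore lies in a unique maximal subfield, which is normalized by the stabilizer of the component. By the Borel density theorem no component is large, and Lemma~\ref{large} applies.

Otherwise $A=\mathrm M_p(K)$, as $p$ is prime. Since $G$ is anisotropic, $K\ne k$ and $G$ is the special unitary group of a hermitian form of dimension $p$. If $v$ splits in $K$, we use Proposition~\ref{building} with $L=K$. If it does not, then $G(k_v)=\SU(a,b)$ with $a\ge b\ge2$, and $p\ge5$. As $p$ is odd, $G$ is quasi-split at every finite place. So Proposition~\ref{criterion} applies with $I_1=\{\alpha_1,\alpha_{p-1}\}$ and $I_2=\{\alpha_2,\alpha_{p-2}\}$. In either case $\Gamma$ is virtually right angled by Lemma~\ref{large}.
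\end{proof}

\section{The proofs of Theorems~\ref{Main} and \ref{Class}}

Let $H$ be as in Theorem~\ref{Main}. If its real rank is $1$, then Lemma~\ref{rankone} shows that it has no right angled cocompact lattice. Suppose that the real rank is at least $2$. Apply Proposition~\ref{exist} to the Lie algebra of $H$, and identify the adjoint groups of $H$ and $G(k_v)$. Let $\Lambda$ be the preimage in $H$ of the image of $\Gamma$ in this adjoint group. Then $\Lambda$ is a cocompact lattice, and $\Delta(\Lambda)$ has a large component by Lemma~\ref{commens}. By Lemma~\ref{large}, $\Lambda$ has a right angled subgroup of finite index. This subgroup is again a cocompact lattice, and Theorem~\ref{Main} is proved.

Now let $H$ be as in Theorem~\ref{Class} and let $\Lambda$ be a cocompact lattice in $H$. Choose $G$ and $\Gamma$ as in Theorem~\ref{Margulis}(i). By Lemmas~\ref{commens} and \ref{large}, $\Lambda$ is virtually right angled if and only if $\Delta(\Gamma)$ has a large component. If $G$ has type $\mathrm E_6$, then $H$ is complex or is locally isomorphic to $\mathrm E_{6(6)}$ or $\mathrm E_{6(2)}$, and so $G$ is quasi-split over $k_v$. Hence Lemmas~\ref{Dn}, \ref{D4} and \ref{rest} provide a large component whenever $\Gamma$ is not twisted. Proposition~\ref{twisted} and Lemma~\ref{example} give the statements about twisted lattices, and this completes the proof of Theorem~\ref{Class}.

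\end{document}
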